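\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\asc}{\mathsf{asc}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\maxi}{\mathsf{max}}
\newcommand{\des}{\mathsf{des}}
\newcommand{\ides}{\mathsf{ides}}
\newcommand{\iasc}{\mathsf{iasc}}
\newcommand{\lmax}{\mathsf{lmax}}
\newcommand{\lmin}{\mathsf{lmin}}
\newcommand{\rmax}{\mathsf{rmax}}
\newcommand{\rmin}{\mathsf{rmin}}
\newcommand{\fish}{\mathsf{fish}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bI}{\mathbf{I}}
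\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}

\begin{document}

\title[From ascent sequences to all permutations]{Euler--Stirling statistics:
from ascent sequences to all permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu, Jin, Lin, Yan and Zhou computed the joint distribution of four
Euler--Stirling statistics on ascent sequences, or equivalently on the
permutations that avoid the Fishburn pattern. We count \emph{all} permutations
by seven statistics: descents, inverse ascents, the four kinds of records, and
occurrences of that pattern. One difference equation governs this distribution,
and it yields:
\begin{itemize}
\item an explicit generating function for the seven statistics. It contains the
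formula of Fu et al., as well as a formula for
$(\asc,\rep,\zero,\maxi,\rmin)$ on inversion sequences, which Jin left open.
\item an extension of two symmetries of ascent sequences, proved by Jin and
Schlosser, to permutations with any prescribed number of occurrences of the
pattern.
\item a proof of the conjecture of Jin and Schlosser that the distribution of
$(\asc,\rep,\zero,\maxi,\rmin)$ on inversion sequences is symmetric in $\maxi$
and $\rmin$. More strongly, descents and inverse descents remain symmetric when
the numbers of records of all four kinds are fixed.
\end{itemize}
\end{abstract}

\keywords{ascent sequences, inversion sequences, Fishburn pattern, records,
descents, inverse descents}

\maketitle

\section{Introduction}

Bousquet-M\'elou, Claesson, Dukes and Kitaev~\cite{bcdk} showed that ascent
sequences encode both the $(\mathbf{2+2})$-free posets and the permutations
avoiding a bivincular pattern, now called the Fishburn pattern. The joint
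distribution of their Eulerian and Stirling statistics was studied by Fu, Jin,
Lin, Yan and Zhou~\cite{fjlyz} and by Jin and Schlosser~\cite{js}. The same
questions turned out to be harder for unrestricted inversion
sequences~\cite{jin}. Here we treat the two families as special cases of one
problem, in which the pattern is counted instead of forbidden.

We start with the definitions. Let $\bI_n$ be the set of \emph{inversion
sequences} $s=(s_1,\ldots,s_n)$, where $0\le s_i<i$, and put
\begin{align*}
\asc(s)&=|\{i: s_i<s_{i+1}\}|, & \rep(s)&=n-|\{s_1,\ldots,s_n\}|,\\
\zero(s)&=|\{i: s_i=0\}|, & \maxi(s)&=|\{i: s_i=i-1\}|,\\
\rmin(s)&=|\{i: s_i<s_j\text{ for all }j>i\}|.
\end{align*}
The set $\cA_n$ of \emph{ascent sequences} consists of the $s\in\bI_n$ with
$s_i\le\asc(s_1,\ldots,s_{i-1})+1$ for all $i\ge2$.

For a permutation $\pi\in\Sym_n$, let $\des(\pi)$ be its number of descents,
and let $\ides(\pi)=\des(\pi^{-1})$ and $\iasc(\pi)=n-1-\ides(\pi)$. The
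\emph{records} of $\pi$ are its left-to-right maxima, left-to-right minima,
right-to-left maxima and right-to-left minima. They are counted by $\lmax$,
$\lmin$, $\rmax$ and $\rmin$. The number of occurrences of the Fishburn pattern
is
$$
\fish(\pi)=|\{i:\pi_i<\pi_{i+1}\text{ and $\pi_i-1$ lies to the right of $\pi_i$}\}|,
$$
and we write $\Sym_{n,k}=\{\pi\in\Sym_n:\fish(\pi)=k\}$. The distribution of
$\fish$ was found by Eriksen and Sj\"ostrand~\cite{es}; see also
Hannah~\cite{han}. There are bijections $\Sym_n\to\bI_n$ (Baril and
Vajnovszki~\cite{bv}) and $\Sym_{n,0}\to\cA_n$ (\cite[Theorem~12]{fjlyz}), each
of which transforms
\begin{equation}\label{dict}
(\des,\iasc,\lmax,\lmin,\rmax)\quad\text{into}\quad(\asc,\rep,\zero,\maxi,\rmin).
\end{equation}

The main theorem of~\cite{fjlyz} is a generating function for
$(\asc,\rep,\zero,\maxi)$ on ascent sequences, and that paper conjectured that
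this quadruple is distributed like $(\rep,\asc,\maxi,\zero)$. Jin and
Schlosser~\cite{js} proved the conjecture and obtained generating functions that
also record $\rmin$. They showed bijectively that the distribution of
$(\asc,\rep,\zero,\maxi,\rmin)$ on $\cA_n$ is symmetric in its last two entries,
and they proposed the same statement for $\bI_n$.

\begin{conjecture}[Jin and Schlosser~\cite{js}]\label{conj}
The quintuples $(\asc,\rep,\zero,\maxi,\rmin)$ and
$(\asc,\rep,\zero,\rmin,\maxi)$ have the same distribution on $\bI_n$.
\end{conjecture}

As a step towards it, Jin~\cite{jin} proved that $(\des,\lmax,\lmin,\rmax)$ and
$(\ides,\lmax,\lmin,\rmax)$ are equidistributed on $\Sym_n$. She also counted
permutations by $\des$, $\ides$ and two kinds of records, and described the case
of three kinds as out of reach of her method. To our knowledge, this case and
Conjecture~\ref{conj} have both remained open.

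We study the series
$$
F(a,b,c,d)=\sum_{n\ge1}t^{n-1}\sum_{\pi\in\Sym_n}
u^{\des(\pi)}x^{\iasc(\pi)}w^{\fish(\pi)}
a^{\lmax(\pi)-1}b^{\rmax(\pi)-1}c^{\rmin(\pi)-1}d^{\lmin(\pi)-1}.
$$
By~\eqref{dict}, it counts ascent sequences when $(w,c)=(0,1)$ and inversion
sequences when $(w,c)=(1,1)$. Throughout the paper,
$$
A=tx,\quad B=tu,\quad C=t^2ux(1-w),\quad r=t(x+u-xu-w),\quad Q=1-r,
$$
and for any $z$,
\begin{equation}\label{not}
Q_z=1-rz,\qquad z'=z+Q_z,\qquad J_z=B-Cz,\qquad \Pi_z=Q_z(1-Az)+zJ_z.
\end{equation}
Thus $z'=1+Qz$ and $Q_{z'}=QQ_z$. Everything below rests on the following
relation between the values of $F$ at $a$ and at $a'$.

\begin{theorem}\label{T:eq}
The series $F$ satisfies
\begin{multline}\label{main}
\Pi_aF(a,b,c,d)=Q_a\bigl(1+(c-1)aA\,K(a)\bigr)\\
+\frac{J_a}{a'}\Bigl((a+bQ_a)(a+dQ_a)F(a',b,c,d)+(b-1)(d-1)aQ_aF(0,b,c,d)\Bigr),
\end{multline}
where
\begin{equation}\label{K}
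K(a)=1+acA\,F(a,1,c,d)+cA(a+bQ_a)F(a',b,c,1)\bigl(1-(1-acA)F(a,1,c,d)\bigr).
\end{equation}
\end{theorem}

Equation~\eqref{main} determines $F$ term by term; the expansion begins
$$
F=1+(acA+bdB)+\bigl(a^2c^2A^2+b^2d^2B^2+(abc+acd+bcd+wabd)AB\bigr)+\cdots.
$$
The variables $t,u,x,w$ enter~\eqref{main} only through $A,B,C,r$. This is the
source of part~(i) of our second theorem.

\begin{theorem}\label{T:sym}
For all $n\ge1$ and $k\ge0$, the following hold on $\Sym_{n,k}$.
\begin{itemize}
\item[(i)] $(\des,\iasc,\lmax,\rmin,\lmin,\rmax)$ and
$(\des,\iasc,\lmax,\rmin,\rmax,\lmin)$ are equidistributed.
\item[(ii)] $(\des,\iasc,\lmax,\lmin)$ and $(\iasc,\des,\lmin,\lmax)$ are
equidistributed.
\end{itemize}
\end{theorem}

\begin{corollary}\label{C:conj}
The distribution of $(\des,\ides,\lmax,\rmin,\lmin,\rmax)$ on $\Sym_n$ is
invariant under each of the three exchanges
$$
\des\leftrightarrow\ides,\qquad \lmax\leftrightarrow\rmin,\qquad
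\lmin\leftrightarrow\rmax
$$
separately. In particular, Conjecture~\ref{conj} is true.
\end{corollary}

\begin{remark}
For $k=0$, part~(i) without $\rmin$ and part~(ii) are the two symmetries proved
in~\cite{js}. Our proofs are not bijective, and they do not track the two
auxiliary statistics carried by the bijection of~\cite{js}.

The obvious strengthenings of Theorem~\ref{T:sym} are false. Since
$\Sym_{3,1}=\{231\}$, one cannot exchange $\lmax$ with $\rmin$ in~(i), or add
the exchange of $\rmax$ with $\rmin$ to~(ii). The case $n=2$ shows that neither
$\rmax$ nor $\rmin$ can be added to~(ii) as a fixed statistic.
\end{remark}

Our third theorem solves~\eqref{main}. Put $[n]=(1-Q^n)/r$ and $a_n=[n]+Q^na$,
so that $a_0=a$ and $a_{n+1}=a_n'$. For a series $\varphi(a)$, define
$$
\cS_{b,d}\,\varphi=\sum_{n\ge0}\frac{Q_{a_n}\varphi(a_n)}{\Pi_{a_n}}
\prod_{i=0}^{n-1}\frac{J_{a_i}(a_i+bQ_{a_i})(a_i+dQ_{a_i})}{a_{i+1}\Pi_{a_i}}.
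$$
A bar denotes the exchange of $u$ and $x$, so $\bar J_z=A-Cz$ and
$\bar\Pi_z=Q_z(1-Bz)+z\bar J_z$. Finally, let
$$
\nu_n=\prod_{i=1}^n\frac{Q[i]\bar J_{[i-1]}+(c-1)AQ^i}{[i]\,\bar\Pi_{[i]}},
$$
$$
N(a)=\sum_{n\ge0}\nu_n\,a_0\cdots a_{n-1},\qquad
E(a)=1+(c-1)A\sum_{n\ge1}\frac{\nu_{n-1}}{[n]}\,a_0\cdots a_{n-1}.
$$
All these sums converge as formal power series in $t$.

\begin{theorem}\label{T:gf}
We have
\begin{equation}\label{gf3}
F(a,b,c,1)=F(a,1,c,b)=\frac{\cS_{b,1}E}{E(a)-(c-1)aA\,N(a)},
\end{equation}
which makes the series $K(a)$ in~\eqref{K} explicit. Moreover,
\begin{equation}\label{gf4}
F(a,b,c,d)=U(a)+\frac{V(a)\,U(0)}{1-V(0)},
\end{equation}
where $U(a)=\cS_{b,d}\bigl(1+(c-1)aA\,K(a)\bigr)$ and
$V(a)=(b-1)(d-1)\,\cS_{b,d}(aJ_a/a')$.
\end{theorem}

For $c=1$ the series $K$ drops out. What remains is built from two single sums,
each of which is symmetric in $b$ and $d$ term by term. By~\eqref{dict} we get
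the following.

\begin{corollary}\label{C:gf}
Let $U(a)=\cS_{b,d}1$ and let $V(a)$ be as above. Then
$$
\sum_{n\ge1}t^n\sum_{s}u^{\asc(s)}x^{\rep(s)}a^{\zero(s)}b^{\rmin(s)}d^{\maxi(s)}
=tabd\left(U(a)+\frac{V(a)\,U(0)}{1-V(0)}\right),
$$
where $w=0$ if $s$ ranges over $\cA_n$, and $w=1$ if $s$ ranges over $\bI_n$.
\end{corollary}

\begin{remark}
For $w=0$ and $b=1$, the right-hand side equals
$$
\sum_{n\ge0}\frac{adr(x+u-xu)\,u^nQ^nQ_a}
{\bigl(u(1-x)+xQ^nQ_a\bigr)\bigl(u+x(1-u)Q^nQ_a\bigr)}
\prod_{i=0}^{n-1}\frac{1-Q^iQ_aQ_d}{u+x(1-u)Q^iQ_a}.
$$
Theorem~\ref{T:sym}(ii) allows us to exchange $(u,a)$ with $(x,d)$ here, and the
result is exactly the formula of~\cite[Theorem~2]{fjlyz}.
\end{remark}

Section~\ref{sec:2} turns the enumeration into a linear equation for a
functional. Section~\ref{sec:3} constructs a map $\Gamma$ that compares the
parameters $a$ and $a'$ in this equation, and deduces Theorem~\ref{T:eq}.
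Theorems~\ref{T:sym} and~\ref{T:gf} are proved in Sections~\ref{sec:4}
and~\ref{sec:5}.

\section{A decomposition of permutations}\label{sec:2}

We combine two classical devices. One is the encoding of Fran\c{c}on and
Viennot~\cite{fv}, applied to the inverse permutation; a variant of it underlies
the code of~\cite{bv}. The other is the method of counting descents by cutting a
word into increasing runs; see~\cite{gs}.

Read $\pi\in\Sym_n$ from left to right. At each moment the unread values form
maximal intervals $G_0<G_1<\cdots<G_m$, which we call \emph{gaps}. Reading a
letter of $G_j$ splits the rest of $G_j$ into a \emph{lower part} and an
\emph{upper part}. The \emph{move} made by this letter consists of $j$ and of
the information which of the two parts are empty.

List the gaps, written as $\square$, and the positions already read, in
increasing order of values. The $i$-th move then replaces one $\square$ by $i$,
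$\square i$, $i\square$ or $\square i\square$, and the final word is $\pi^{-1}$.
For instance, $\pi=3142$ gives
$$
\square\ \to\ \square1\square\ \to\ 2\square1\square\ \to\ 2\square13\ \to\ 2413.
$$
The final word determines all the earlier ones. Hence permutations correspond
bijectively to sequences of moves that lead from one gap to none. A letter $v$
taken from $G_j$ has the following properties.
\begin{itemize}
\item The value $v-1$ lies to its right if and only if its lower part is nonempty.
\item It is followed by an ascent if and only if the next letter comes from a gap
above it.
\item It is a right-to-left maximum if and only if $j=m$ and its upper part is
empty. It is a right-to-left minimum if and only if $j=0$ and its lower part is
empty.
\item It is a left-to-right maximum if and only if $j=m$ and no right-to-left
maximum precedes it. It is a left-to-right minimum if and only if $j=0$ and no
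right-to-left minimum precedes it.
\end{itemize}
In particular, exactly $\iasc(\pi)+1$ letters have an empty lower part.

\begin{definition}
A \emph{filling} of $m+1$ gaps is a sequence of moves leading from $m+1$ gaps to
none. Its ascents, descents and records are defined by the rules above. Its
\emph{weight} is the product of a factor $t$ for each letter, $x$ for each letter
with empty lower part, $u$ for each descent, $w$ for each ascent that follows a
letter with nonempty lower part, and $a^{\lmax}b^{\rmax}c^{\rmin}d^{\lmin}$.
\end{definition}

Let $\KK=\QQ(u,x,w,a,b,c,d)$ and $\cO=\KK[[t,y]]$. Let $\cM$ be the free
$\cO$-module on three symbols $e_z$, where $z\in\{1,a,a'\}$. Define
$\Lambda_d(y^me_z)$ to be the total weight of the fillings of $m+1$ gaps, with
$z$ in place of $a$. This series is divisible by $t^{m+1}$, so $\Lambda_d$
extends to a continuous $\KK[[t]]$-linear map $\cM\to\KK[[t]]$. The map
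$\Lambda_1$ is defined in the same way with $1$ in place of $d$, and all formulas
for $\Lambda_d$ below hold for $d=1$ as well. The empty filling is recorded by
the convention $\Lambda_1(y^{-1}e_1)=1$. We write
\begin{equation}\label{H}
H_d(z)=\Lambda_d(e_z)=zbcdA\,F(z,b,c,d).
\end{equation}

Put $p=tw$, $q=tux$ and $\beta=q-B$, so that $r=A+B-p-q$ and $C=AB-pq$. Define
$$
h=1+y,\qquad \ell=A-q+(p-B)y,\qquad \kappa=q+By,\qquad f=\frac{y+\ell}{1-\ell},
$$
$$
g_z=1-z\ell,\qquad \omega_z=ye_z+be_1,\qquad \eta_z=\omega_z/g_z .
$$
For $\varphi\in\cO$, let $\varphi(f)$ be the result of substituting $f$ for $y$.
Define $\sT\colon y\cM\to\cM$ additively by
\begin{equation}\label{T}
\sT(\varphi\,ye_z)=\varphi(f)\,(\eta_z-be_1)=\varphi(f)\,\frac{ye_z+zb\ell e_1}{g_z}.
\end{equation}
Define $\KK[[t]]$-linear operators $\sP$ and $\sR$ on $\cM$ by
$$
\sP e_z=z\omega_z,\quad \sR e_z=0,\qquad\text{and}\qquad
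\sP\xi=h\xi,\quad \sR\xi=\frac{\kappa}{\ell}(\sT\xi-\xi)\quad\text{for }\xi\in y\cM.
$$
Here $\kappa/\ell\in\cO$, and $f\equiv y$ and $g_z\equiv1$ modulo $t$. Therefore
$\sR\cM\subseteq t\cM$.

\begin{lemma}\label{L:dec}
For every $\xi\in\cM$,
\begin{equation}\label{dec}
\Lambda_d(\xi)=\Lambda_d\Bigl(\sR\xi+d\bigl(B+(p-B)\sR\bigr)\sP\xi\Bigr)
+cdA\,\Lambda_1(y^{-1}\sP\xi).
\end{equation}
\end{lemma}

\begin{proof}
By linearity and continuity we may take $\xi=y^me_z$. We cut each filling into
runs as follows. A right-to-left minimum is never followed by a descent; we
always cut after it, with weight $1$. After any other letter we cut at a descent,
with weight $u$. At an ascent we either cut, with weight $u$, or do not cut, with
weight $1-u$ if the lower part of the letter is empty and $w-u$ if it is not.
Summing over these choices restores the weight of the filling.

If a letter is not a right-to-left minimum, then it leaves a gap below itself, so
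a letter that follows it by an ascent is not a right-to-left minimum either.
Also, the last letter of a filling is a right-to-left minimum. Hence each run is
either a single right-to-left minimum, or an increasing sequence of other letters
followed by a cut of weight $u$. There is no condition linking consecutive runs.
After the first run, the rest is an arbitrary cut filling of the remaining gaps,
in which $z$ is replaced by $1$ if a right-to-left maximum has been read, and $d$
is replaced by $1$ if a right-to-left minimum has been read. There are three
cases for the first run.

\emph{Case 1: the run avoids $G_0$.} This needs $m\ge1$. Sum over the two
possibilities for the lower part of each letter, marking a new gap by $y$. A
letter that is not last in the run contributes $tx(1-u)+t(w-u)y=\ell$, and the
last one contributes $u(tx+ty)=\kappa$. Suppose for a moment that every letter
contributes $\ell$, and allow the empty run. Then the gaps are treated
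independently. Within one gap, only the upper part of the last letter taken from
it is still to be chosen. So each of $G_1,\ldots,G_{m-1}$ contributes
$y+\sum_{i\ge1}\ell^ih=f$, and $G_m$ contributes
$$
ye_z+\sum_{i\ge1}(z\ell)^i(ye_z+be_1)=\eta_z-be_1.
$$
The product is $\sT\xi$. Removing the empty run and correcting the weight of the
last letter gives $\sR\xi$.

\emph{Case 2: the first letter lies in $G_0$ and has a nonempty lower part.} This
letter contributes $td\,\sP\xi$. Indeed, for $m\ge1$ its upper part gives the
factor $h$. For $m=0$ it also lies in the top gap, and we get $z(ye_z+be_1)$. The
run then either stops, with weight $u$, or continues as in Case~1, with weight
$w-u$. The total is $d(B+(p-B)\sR)\sP\xi$.

\emph{Case 3: the run is a single right-to-left minimum.} The upper part is
treated as in Case~2, but there is one gap fewer. This contributes
$cdA\,y^{-1}\sP\xi$, to which $\Lambda_1$ is applied.
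\end{proof}

We shall use the following identities, which are checked by expanding:
\begin{gather}
h(f)=\frac{h}{1-\ell},\qquad \ell(f)=\frac{Q\ell}{1-\ell},\qquad
g_z(f)=\frac{g_{z'}}{1-\ell},\label{id1}\\
Bg_z+z(p-B)\kappa=J_z,\qquad \kappa=Bh+\beta,\qquad Q_z\kappa=J_zh+\beta g_z.\label{id2}
\end{gather}
The next lemma records two instances of~\eqref{dec}. In it we write
$X_z=\Lambda_d(\omega_z/h)$ and $Z=\Lambda_d(e_1/h)$.

\begin{lemma}\label{L:eval}
We have
\begin{align}
H_d(z)&=zdJ_z\Lambda_d(\eta_z)+zcdA\bigl(H_1(z)+b\bigr),\label{e1}\\
(1+b\beta)Z&=b\bigl(cdA+(d-1)BH_d(1)\bigr),\label{e2}\\
(Q_a-a\beta)X_{a'}&=\frac{a+dQ_a}{a'd}H_d(a')-acA\bigl(H_1(a')+b\bigr)+(b-1)Q_aZ.\label{e3}
\end{align}
\end{lemma}

\begin{proof}
From~\eqref{T} and~\eqref{id1} we get
$$
\sR\omega_z=\sR(ye_z)=z\kappa\eta_z,\qquad
\sR(ye_z/h)=\frac{\kappa}{h}\bigl((z-1)\eta_z+be_1\bigr).
$$
By~\eqref{id2}, the first formula gives $(B+(p-B)\sR)\omega_z=J_z\eta_z$. Thus
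\eqref{e1} is the case $\xi=e_z$ of~\eqref{dec}.

Now take $\xi=ye_z/h$. Then $\sP\xi=ye_z=\omega_z-be_1$, and~\eqref{dec} reads
$$
X_z-bZ=\Lambda_d\Bigl(\frac{\kappa}{h}\bigl((z-1)\eta_z+be_1\bigr)\Bigr)
+dJ_z\Lambda_d(\eta_z)-bdBH_d(1)+cdAH_1(z).
$$
Using~\eqref{e1} and the last two identities of~\eqref{id2}, we rewrite this as
\begin{equation}\label{e4}
X_z-bZ=\frac{z-1}{Q_z}\bigl(J_z\Lambda_d(\eta_z)+\beta X_z\bigr)+b\beta Z
+\frac{H_d(z)}{z}-b\bigl(cdA+(d-1)BH_d(1)\bigr).
\end{equation}
For $z=1$ the left-hand side is $\Lambda_d(ye_1/h)=H_d(1)-Z$, and we
obtain~\eqref{e2}. For $z=a'$ we have $(z-1)/Q_z=a/Q_a$, so \eqref{e4}
and~\eqref{e2} give
$$
(Q_a-a\beta)X_{a'}=aJ_{a'}\Lambda_d(\eta_{a'})+\frac{Q_a}{a'}H_d(a')+(b-1)Q_aZ.
$$
Eliminating $\Lambda_d(\eta_{a'})$ by~\eqref{e1} yields~\eqref{e3}.
\end{proof}

\section{The construction of $\Gamma$}\label{sec:3}

We now change the parameter $a$ into $a'$ by a linear map that respects
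\eqref{dec} as long as at least two gaps are present. Put $\mu=a+bQ_a$ and
$\gamma=1-a(A-q)$. Expanding shows that
\begin{equation}\label{id3}
g_a=\gamma h-Q_ay\qquad\text{and}\qquad \Pi_a=\gamma\,(Q_a-a\beta).
\end{equation}

\begin{definition}
Let $\Gamma\colon\cO e_a\oplus\cO e_1\to\cM$ be the $\cO$-linear map with
$$
\Gamma e_1=e_1,\qquad \Gamma e_a=\frac{\mu g_ae_{a'}-a'bQ_ae_1}{a'\gamma h}.
$$
\end{definition}

Write $\zeta=\Gamma\eta_a$. The first identity of~\eqref{id3} gives
\begin{equation}\label{zeta}
\zeta=\frac{\mu ye_{a'}+a'be_1}{a'\gamma h}
=\frac{\mu\omega_{a'}-b(b-1)Q_ae_1}{a'\gamma h},
\qquad \Gamma e_a=\frac{\mu}{a'}e_{a'}-Q_a\zeta.
\end{equation}

\begin{lemma}\label{L:comm}
For every $\xi\in y\cO e_a$ we have $\sR\Gamma\xi=\Gamma\sR\xi$.
\end{lemma}

\begin{proof}
The map $\Gamma$ is $\cO$-linear and $\sT(\varphi\xi)=\varphi(f)\sT\xi$. So it is
enough to show that $\sT\Gamma(ye_a)$ equals $\Gamma\sT(ye_a)=\zeta-be_1$. By
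\eqref{T} and~\eqref{id1},
$$
\sT\Gamma(ye_a)=\frac{\mu(ye_{a'}+a'b\ell e_1)-a'bQ_a(y+b\ell)e_1}{a'\gamma h}
=\frac{\mu ye_{a'}+a'b(a\ell-Q_ay)e_1}{a'\gamma h}.
$$
By~\eqref{id3} we have $a\ell-Q_ay=1-\gamma h$, so this is $\zeta-be_1$.
\end{proof}

The map $\Gamma$ does not respect~\eqref{dec} when a single gap is left. The next
lemma shows that the resulting error is measured by one series. Let
$H^\flat_d=acdA\,F(a,1,c,d)$ be the value of $H_d(a)$ at $b=1$, and define
$\delta\in\KK[[t]]$ by
\begin{equation}\label{delta}
H_1(a)-\Lambda_1(\Gamma e_a)=\delta\,(1+H_1^\flat).
\end{equation}

\begin{lemma}\label{L:defect}
For $\theta\in\{d,1\}$,
\begin{equation}\label{defect}
H_\theta(a)-\delta H_\theta^\flat
=a\theta J_a\Lambda_\theta(\zeta)+ac\theta A\bigl(\Lambda_1(\Gamma e_a)+b\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $\varphi\in y\cO$, let $\sR^\circ\varphi$ be the coefficient of $e_a$ in
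$\sR(\varphi e_a)$. By~\eqref{T}, it lies in $ty\cO$. Consider the pairs
$(\Delta_d,\Delta_1)$ of continuous $\KK[[t]]$-linear maps $\cO\to\KK[[t]]$ such
that, for $\theta\in\{d,1\}$ and all $\varphi\in y\cO$,
\begin{equation}\label{hom}
\Delta_\theta(\varphi)=\Delta_\theta\Bigl(\sR^\circ\varphi
+\theta\bigl(B+(p-B)\sR^\circ\bigr)(h\varphi)\Bigr)+c\theta A\,\Delta_1(h\varphi/y).
\end{equation}
If $\Delta_1(1)=0$, then both maps vanish on $y\cO$. Indeed, if all their values
on $y\cO$ are divisible by $t^n$, then the right-hand side of~\eqref{hom} is
divisible by $t^{n+1}$.

We have two solutions of~\eqref{hom}. The first is
$$
\Delta_\theta(\varphi)=\Lambda_\theta(\varphi e_a-\varphi\,\Gamma e_a).
$$
To see this, apply~\eqref{dec} to $\varphi e_a$ and to $\varphi\,\Gamma e_a$, and
subtract. On both vectors $\sP$ is multiplication by $h$. By Lemma~\ref{L:comm}
we may move $\Gamma$ past $\sR$, and then the multiples of $e_1$ produced by
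$\sR$ cancel, since $\Gamma e_1=e_1$.

The second solution is defined by letting $\Delta^*_\theta(y^m)$ be the
coefficient of $b^1$ in $\Lambda_\theta(y^me_a)$. To verify~\eqref{hom}, extract
this coefficient from~\eqref{dec} with $\xi=y^me_a$, $m\ge1$. The operator
$\sR^\circ$ does not involve $b$. The terms containing $e_1$ contribute multiples
of $b^2$, because they carry a factor $b$ by~\eqref{T} and every nonempty filling
has a right-to-left maximum.

A permutation in $\Sym_n$ has exactly one right-to-left maximum if and only if it
ends with $n$. Deleting this letter shows that the coefficient of $b^1$ in
$H_\theta(a)$ is $acA(\theta+H_\theta^\flat)$. In particular
$\Delta_1^*(1)=acA(1+H_1^\flat)$. Taking the coefficient of $b^1$ in~\eqref{e1}
with $z=a$ now gives
$$
a\theta J_a\Delta^*_\theta(y/g_a)+ac\theta A\,\Delta_1^*(1)=acA\,H_\theta^\flat .
$$
By~\eqref{delta} we have $acA\,\Delta_1(1)=\delta\Delta_1^*(1)$. So the first
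paragraph shows that $acA\,\Delta_\theta=\delta\Delta_\theta^*$ on $y\cO$, and
therefore
$$
a\theta J_a\Delta_\theta(y/g_a)+ac\theta A\,\Delta_1(1)=\delta H_\theta^\flat .
$$
Since $\Delta_\theta(y/g_a)=\Lambda_\theta(\eta_a-\zeta)$, subtracting this
from~\eqref{e1} gives~\eqref{defect}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T:eq}}]
Put
$$
W=\frac{\mu}{a'}H_1(a')\qquad\text{and}\qquad Y=W-acA(W+b).
$$
We first compute $\Lambda_d(\zeta)$. By~\eqref{zeta},
$a'\gamma\Lambda_d(\zeta)=\mu X_{a'}-b(b-1)Q_aZ$. Multiply this by $Q_a-a\beta$,
and use \eqref{id3}, \eqref{e3} and $\mu-b(Q_a-a\beta)=a(1+b\beta)$. The result is
$$
a'\Pi_a\Lambda_d(\zeta)=\frac{\mu(a+dQ_a)}{a'd}H_d(a')
-acA\mu\bigl(H_1(a')+b\bigr)+a(b-1)Q_a(1+b\beta)Z.
$$
By~\eqref{e2} and the identity $\mu-(b-1)dQ_a=a'-(b-1)(d-1)Q_a$, this becomes
\begin{equation}\label{Lz}
\Pi_a\Lambda_d(\zeta)=L_d-acA(W+b),
\end{equation}
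where
$$
L_d=\frac{\mu(a+dQ_a)}{(a')^2d}H_d(a')
+\frac{ab(b-1)(d-1)Q_a}{a'}\bigl(cA+BH_d(1)\bigr).
$$
As $L_1=W$, equations \eqref{Lz} and~\eqref{zeta} give
\begin{equation}\label{L1}
\Lambda_1(\zeta)=Y/\Pi_a,\qquad \Lambda_1(\Gamma e_a)=W-Q_aY/\Pi_a.
\end{equation}

Next we find $\delta$. Comparing~\eqref{delta} with the case $\theta=1$
of~\eqref{defect}, and then using \eqref{L1} and~\eqref{not}, we get
\begin{align*}
\delta&=aJ_a\Lambda_1(\zeta)-(1-acA)\Lambda_1(\Gamma e_a)+abcA\\
&=\bigl(aJ_a+(1-acA)Q_a\bigr)\frac{Y}{\Pi_a}-Y=-\frac{(c-1)aAQ_aY}{\Pi_a}.
\end{align*}
Substitute this value, \eqref{Lz} and~\eqref{L1} into the case $\theta=d$
of~\eqref{defect}. Since
$$
(\Pi_a-aJ_a)(W+b)-Q_aY=Q_a\bigl(b+(c-1)aA(W+b)\bigr),
$$
we arrive at
\begin{equation}\label{last}
\Pi_aH_d(a)=abcdAQ_a+(c-1)aAQ_a\bigl(acdA(W+b)-YH_d^\flat\bigr)+adJ_aL_d .
\end{equation}

It remains to express~\eqref{last} through $F$. By~\eqref{H} we have
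$W=bcA\mu F(a',b,c,1)$, and hence $acdA(W+b)-YH_d^\flat=abcdA\,K(a)$. A
permutation in $\Sym_n$ has exactly one left-to-right maximum if and only if it
begins with $n$. Therefore $F(0,b,c,d)=1+bdB\,F(1,b,c,d)$, that is,
$cA+BH_d(1)=cA\,F(0,b,c,d)$. Dividing~\eqref{last} by $abcdA$
gives~\eqref{main}.
\end{proof}

\section{The two symmetries}\label{sec:4}

We need a uniqueness statement and the effect of one reflection on our
statistics.

\begin{lemma}\label{L:unique}
Equation~\eqref{main}, with $K$ given by~\eqref{K}, has only one solution in the
ring $\QQ(u,x,w)[a,b,c,d][[t]]$. The same holds for its case $d=1$, regarded as
an equation for $F(a,b,c,1)$.
\end{lemma}

\begin{proof}
Abbreviate $F(z,b,c,d)$ to $F(z)$. We have $a'-a=Q_a$ and
$$
(a+bQ_a)(a+dQ_a)+(b-1)(d-1)aQ_a=a'(a+bdQ_a).
$$
So after division by $Q_a$, equation~\eqref{main} takes the form
\begin{multline*}
F(a)=1+aA\bigl(F(a)+(c-1)K(a)\bigr)\\
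+J_a\left(bdF(a')+a\,\frac{F(a')-F(a)}{a'-a}
-a(b-1)(d-1)\frac{F(a')-F(0)}{a'}\right).
\end{multline*}
Both $A$ and $J_a$ are divisible by $t$. Hence each coefficient of $F$, as a
series in $t$, is determined by the earlier ones. This remains true when $d=1$.
\end{proof}

For $\pi\in\Sym_n$, let $\pi^*$ be the permutation whose graph consists of the
points $(n+1-\pi_i,\,n+1-i)$. The map $\pi\mapsto\pi^*$ is the reflection in the
antidiagonal.

\begin{lemma}\label{L:refl}
The involution $\pi\mapsto\pi^*$ preserves $\lmax$ and $\rmin$, exchanges $\lmin$
with $\rmax$, and exchanges $\des$ with $\ides$. Moreover,
$$
\fish(\pi^*)=\fish(\pi)+\des(\pi)-\ides(\pi).
$$
\end{lemma}

\begin{proof}
The first sentence is immediate from the definition. Let $v$ be the letter of
$\pi^*$ that corresponds to $\pi_i$. It is followed by an ascent if and only if
$\pi_i-1$ lies to the left of $\pi_i$. The value $v-1$ lies to the right of $v$
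if and only if $\pi_i>\pi_{i+1}$. So $\fish(\pi^*)$ counts the descents
$\pi_i>\pi_{i+1}$ with $\pi_i-1$ to the left of $\pi_i$. In the other descents
$\pi_i-1$ lies to the right of $\pi_i$, and there are $\ides(\pi)-\fish(\pi)$ of
these.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T:sym}}]
(i) The substitution
$$
(t,u,x,w)\longmapsto(tux/w,\ w/x,\ w/u,\ w)
$$
fixes $A$ and $B$ and exchanges $p=tw$ with $q=tux$. It therefore fixes $C$, $r$,
$a'$ and all the coefficients in \eqref{main} and~\eqref{K}. By
Lemma~\ref{L:unique}, it fixes $F$. On the other hand, it sends
$t^{n-1}u^{\des(\pi)}x^{\iasc(\pi)}w^{\fish(\pi)}$ to
$$
t^{n-1}u^{\ides(\pi)}x^{n-1-\des(\pi)}w^{\fish(\pi)+\des(\pi)-\ides(\pi)}
=t^{n-1}u^{\des(\pi^*)}x^{\iasc(\pi^*)}w^{\fish(\pi^*)}.
$$
By Lemma~\ref{L:refl}, it thus sends $F(a,b,c,d)$ to $F(a,d,c,b)$. Hence
$F(a,b,c,d)=F(a,d,c,b)$, and we compare coefficients of $t^{n-1}w^k$.

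(ii) Let $\Phi(a,d)=F(a,1,1,d)$ and
$\sigma(a,d)=a+dQ_a=(1-Q_aQ_d)/r$. Then $\sigma$ is symmetric and
$\sigma(a',d)=\sigma(a,d')$. For $b=c=1$, equation~\eqref{main} reads
\begin{equation}\label{two}
\Pi_a\Phi(a,d)=Q_a+J_a\sigma(a,d)\Phi(a',d).
\end{equation}
This equation has a unique solution, because $t$ divides $J_a$. It is therefore
enough to show that $\Phi$ also satisfies the equation obtained from~\eqref{two}
by exchanging the roles of $(u,a)$ and $(x,d)$. In other words, we must show that
$$
\Psi(a,d)=\bar\Pi_d\Phi(a,d)-Q_d-\bar J_d\,\sigma(a,d)\Phi(a,d')
$$
is zero. Write $\sigma=\sigma(a,d)$. Applying~\eqref{two} at $(a,d)$ and at
$(a,d')$, we find
$$
\Pi_a\Psi(a,d)-J_a\sigma\,\Psi(a',d)
=Q_a(\bar\Pi_d-\bar J_d\sigma)-Q_d(\Pi_a-J_a\sigma).
$$
Each of the two products on the right equals $Q_aQ_d(1-aA-dB+adC)$. Thus
$\Pi_a\Psi(a,d)=J_a\sigma\,\Psi(a',d)$. By induction $\Psi$ is divisible by every
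power of $t$, so $\Psi=0$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{C:conj}}]
Summing Theorem~\ref{T:sym}(i) over $k$ gives the exchange
$\lmin\leftrightarrow\rmax$. Composing it with $\pi\mapsto\pi^*$ gives
$\des\leftrightarrow\ides$. The map $\pi\mapsto\pi^{-1}$ exchanges $\des$ with
$\ides$ and $\lmax$ with $\rmin$, and preserves $\lmin$ and $\rmax$; this gives
the remaining exchange. Conjecture~\ref{conj} follows from
$\lmin\leftrightarrow\rmax$ and~\eqref{dict}.
\end{proof}

\section{The solution of the equation}\label{sec:5}

In this section the coefficients of our series in $t$ are polynomials in
$u,x,w,a,b,c,d$, possibly divided by products of $a+1,a+2,\ldots$. The
substitutions $a\mapsto a'$ and $a\mapsto0$ are defined on such series. Since $t$
divides $J_a$, iteration shows that $G=\cS_{b,d}\varphi$ is the unique solution of
\begin{equation}\label{first}
\Pi_aG(a)=Q_a\varphi(a)+\frac{J_a}{a'}(a+bQ_a)(a+dQ_a)G(a').
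\end{equation}
Equation~\eqref{main} is not linear when $c\ne1$, and the series $N$ and $E$
serve to linearize it. Put $D(a)=E(a)-(c-1)aA\,N(a)$, a series with constant
term $1$.

\begin{lemma}\label{L:lin}
We have
\begin{align}
\Pi_aN(a)-aJ_aN(a')&=Q_aE(a),\label{n1}\\
D(a')&=E(a)-(c-1)aA\,N(a'),\label{n2}\\
N(a)-D(a)&=acA\,\cS_{1,1}E.\label{n3}
\end{align}
\end{lemma}

\begin{proof}
Let $\phi_n(a)=a_0\cdots a_{n-1}$. Since $a_n-a=[n]Q_a$, for $n\ge1$ we have
\begin{equation}\label{diff}
\phi_n(a')-\phi_n(a)=[n]Q_a\phi_{n-1}(a'),\qquad a\phi_{n-1}(a')=\phi_n(a).
\end{equation}
Together with $a=Q^{-n}(a_n-[n])$ and $Q_{[n]}=Q^n$, this gives, for $n\ge0$,
\begin{align*}
\Pi_a\phi_n(a)-aJ_a\phi_n(a')&=Q_a\bigl(1-aA-[n]J_a\bigr)\phi_n(a)\\
&=Q_aQ^{-n}\bigl(\bar\Pi_{[n]}\phi_n(a)-\bar J_{[n]}\phi_{n+1}(a)\bigr).
\end{align*}
Multiply by $\nu_n$ and sum over $n$. The coefficient of $Q_a\phi_0$ is $1$. For
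$n\ge1$, the coefficient of $Q_a\phi_n$ is
$$
Q^{-n}\bigl(\nu_n\bar\Pi_{[n]}-Q\nu_{n-1}\bar J_{[n-1]}\bigr)=(c-1)A\nu_{n-1}/[n].
$$
This proves~\eqref{n1}. By~\eqref{diff} we also have
$E(a')-E(a)=(c-1)AQ_aN(a')$, which is equivalent to~\eqref{n2}.

From \eqref{n1} and~\eqref{n2} we get
$\Pi_aD(a)-aJ_aD(a')=Q_a(1-acA)E(a)$. Subtracting this from~\eqref{n1} shows
that $G(a)=(N(a)-D(a))/(acA)$ satisfies $\Pi_aG(a)=Q_aE(a)+J_aa'G(a')$. This
is~\eqref{first} with $b=d=1$ and $\varphi=E$, and iterating it gives~\eqref{n3}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T:gf}}]
Let $F_b(a)=(\cS_{b,1}E)/D(a)$. Its coefficients are polynomials, since the
factors $a_{i+1}$ in $\cS_{b,1}$ cancel. We claim that it satisfies the case
$d=1$ of~\eqref{main}. By~\eqref{n3}, $1+acA\,F_1(a)=N(a)/D(a)$. So the
right-hand side of~\eqref{main}, with $d=1$ and $F_b(a)$ in place of
$F(a,b,c,1)$, equals
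$$
\frac{Q_aE(a)}{D(a)}+\frac{(a+bQ_a)F_b(a')}{D(a)}
\Bigl(J_aD(a)+(c-1)AQ_a\bigl(D(a)-(1-acA)N(a)\bigr)\Bigr).
$$
By~\eqref{n1},
$$
Q_a\bigl(D(a)-(1-acA)N(a)\bigr)=Q_a\bigl(E(a)-(1-aA)N(a)\bigr)
=aJ_a\bigl(N(a)-N(a')\bigr).
$$
Hence, by~\eqref{n2}, the large bracket equals $J_aD(a')$. By~\eqref{first} for
$G=\cS_{b,1}E$, the whole expression is then $\Pi_aF_b(a)$, as claimed.
Lemma~\ref{L:unique} gives $F(a,b,c,1)=F_b(a)$, and Theorem~\ref{T:sym}(i) gives
$F(a,1,c,b)=F(a,b,c,1)$. This proves~\eqref{gf3}.

Finally, \eqref{main} is an equation of the form~\eqref{first} with
$$
\varphi(a)=1+(c-1)aA\,K(a)+(b-1)(d-1)\frac{aJ_a}{a'}F(0,b,c,d).
$$
Therefore $F(a,b,c,d)=U(a)+V(a)F(0,b,c,d)$. Since $t$ divides $V$, setting $a=0$
gives $F(0,b,c,d)=U(0)/(1-V(0))$, and~\eqref{gf4} follows.
\end{proof}

\end{document}
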